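\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title[Quantum toroidal algebras at roots of unity]{Finite-dimensional representations of quantum toroidal algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite-dimensional simple modules of the simply-laced quantum toroidal algebras when $q$ is a root of unity of odd order $N\geq 5$. We construct a quantum coadjoint action and prove that it carries every simple module to the fusion product of a restricted module with an explicit cyclic module of dimension $N^{k\hh}$, where $\hh$ is the Coxeter number. For $\U_{q,d}(sl_{n+1}^{tor})$ with $d$ not a root of unity, this gives a complete classification. There is one orbit of simple modules for each $k\geq 0$. It consists of modules of dimension $N^{k(n+1)}$ and is a smooth variety of dimension $2k(n+1)$.
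\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\U$ be the quantum toroidal algebra attached to a Dynkin diagram of type $A_n^{(1)}$ ($n\geq2$), $D_n^{(1)}$ or $E_n^{(1)}$ \cite{GKV,Nak}. It depends on a parameter $q$, and in type $A$ on a second parameter $d$ \cite{GKV,VV}. Hernandez \cite{Her} observed that it can have non-trivial finite-dimensional representations when $q$ is a root of unity, and he proposed extremal loop weight modules as a way to construct them. Mansuy carried this out in type $A$ for $d=1$, using monomial crystals \cite{M1}, fusion products \cite{M2} and the algebra $\U_q(\hat{sl}_\infty)$ \cite{M3}. These constructions give particular families. The question behind them is the following.

\begin{problem}
Describe all finite-dimensional simple $\U$-modules when $q$ is a root of unity.
\end{problem}

For quantum groups of finite type, the basic tool is the quantum coadjoint action of De Concini, Kac and Procesi \cite{DK,DKP}. For quantum loop algebras, Beck and Kac determined the central characters of the finite-dimensional modules \cite{BK}, Tarasov described the generic modules in type $A$ \cite{Tar}, and the divided power form is treated in \cite{CP,FM}. These works rely on a Hopf algebra structure, on PBW bases or on highest weight vectors. For quantum toroidal algebras, to our knowledge, only examples were known.

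This article has two aims. The first is to reduce the Problem, in all the types above, to a class of modules that we call restricted. The second is to solve it completely in type $A$ when $d$ is not a root of unity.

\medskip

Let us state the results. Throughout, $q$ is a root of unity of odd order $N\geq5$, and either $d=1$ or $d$ is not a root of unity. Let $\mm_i$ be the marks of the Dynkin diagram and $\hh=\sum_i\mm_i$ its Coxeter number. The Cartan currents $\phi_i(u)$ have central averages
\[
\Phi_i(u)=\phi_i(u)\phi_i(qu)\cdots\phi_i(q^{N-1}u),
\]
which act on a finite-dimensional simple module by rational functions of $u^N$. We construct a group $\G$, generated by explicit transformations, which acts on the finite-dimensional modules and preserves dimension and simplicity. Two modules in the same orbit are called \emph{conjugate}. A simple module is \emph{restricted} if the $\Phi_i$ are constant on all its conjugates. On such a module the generators $x^\pm_{i,r}$ are nilpotent, and the $\ell$-weights are, up to signs, monomials in the usual variables $Y_{i,a}^{\pm1}$. At the other extreme we define, for each $k\geq0$, \emph{cyclic modules of charge $k$}. They have dimension $N^{k\hh}$ and depend on $2k\hh$ parameters. We write $*$ for the fusion product given by the Drinfeld coproduct.

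\begin{thmA}
Let $V$ be a finite-dimensional simple $\U$-module. There is an integer $k\geq0$ such that, for every $i$, the largest degree in $u^N$ of $\Phi_i$ on the conjugates of $V$ is $2k\mm_i$. The module $V$ is conjugate to $W*C$, where $W$ is a restricted simple module and $C$ is cyclic of charge $k$. In particular
\[
\dim V=N^{k\hh}\dim W.
\]
Conversely all these fusion products are simple, and the cyclic modules of a given charge are conjugate to each other.
\end{thmA}

\begin{thmB}
Let $\U=\U_{q,d}(sl_{n+1}^{tor})$, where $d$ is not a root of unity. Choose one cyclic module $C_k$ of each charge $k\geq0$. Every finite-dimensional simple $\U$-module is conjugate to exactly one $C_k$, and then has dimension $N^{k(n+1)}$. The isomorphism classes of simple modules of this dimension form a smooth variety of pure dimension $2k(n+1)$.
\end{thmB}

Theorem A is a toroidal counterpart of the De Concini--Kac--Procesi principle that a leaf of dimension $2m$ contributes a factor $N^m$ to the dimension. For $d=1$ it is a reduction and not a full classification: we do not classify the restricted modules, and we do not claim that $W$ is unique. Theorem B is analogous to Oblomkov's description of the simple modules of the double affine Hecke algebra at $q=1$ by Calogero--Moser spaces \cite{Obl}. The number $2k\hh$ is the dimension of the Coulomb branch of the affine quiver with dimension vector $(k\mm_i)$ \cite{BFN}. We expect our families to be instanton moduli spaces, but we neither prove nor use this.

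\medskip

Let us describe the method and its sources. The group $\G$ integrates the divided commutators with $(x_{i,0}^\pm)^N$, as in \cite{DK,DKP}. The usual construction needs a flat deformation in $q$, which we have only in rank one. We extend the derivations from rank one by showing that $\U$ is defined by relations on which conjugation by $x_{i,0}^+$ has at most five eigenvalues. The averages then satisfy a Toda equation along the flows, which forces every pole of $\Phi_i$ to move. A pole in general position splits off a tensor factor of dimension $N$. These factors are the difference operators of \cite{GKLO,FT} at a root of unity. Averages of this kind are used in \cite{Tar}, and the use of their zeros as coordinates is Sklyanin's separation of variables \cite{Skl}. The fusion product is the one of \cite{FJMM,M2,M3}.

\medskip

The paper is organized as follows. Section 2 recalls the algebra $\U$ and the fusion product. In Section 3 we define the cyclic modules and give a criterion for splitting them off (Proposition \ref{split}). In Section 4 we construct the group $\G$ (Theorem \ref{derivation}) and prove the Toda equation (Proposition \ref{toda}). Theorem A is proved in Section 5 and Theorem B in Section 6.

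\section{Background}

\subsection{Quantum toroidal algebras}

Let $I$ be the vertex set of the Dynkin diagram and $(c_{ij})$ its Cartan matrix. We write $i\sim j$ if $c_{ij}=-1$. The integer vectors killed by the Cartan matrix are the multiples of $(\mm_i)$. In type $A_n^{(1)}$ put $I=\ZZ/(n+1)\ZZ$ and $d_{i,i\pm1}=d^{\pm1}$. All other $d_{ij}$ are equal to $1$, and in types $D$ and $E$ we set $d=1$. Let $\Lambda\subset\CC^*$ be the group generated by $q$ and $d$. It is countable, and $\Lambda^N=\langle d^N\rangle$ is torsion-free by our assumption on $d$. Put
\[
\eta=q-q^{-1},\qquad [r]=\frac{q^r-q^{-r}}{\eta},\qquad
g_{ij}(u,v)=\frac{q^{c_{ij}}u-d_{ij}v}{u-q^{c_{ij}}d_{ij}v}.
\]

\begin{defi}
The algebra $\U$ has generators $x^\pm_{i,r}$, $K_i^{\pm1}$, $h_{i,s}$ ($i\in I$, $r\in\ZZ$, $s\in\ZZ\setminus\{0\}$). The $K_i$ and $h_{i,s}$ commute, and the series
\[
x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r},\qquad
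\phi_i^\pm(u)=K_i^{\pm1}\exp\Big(\pm\eta\sum_{s>0}h_{i,\pm s}u^{\mp s}\Big)
\]
satisfy the relations
\begin{gather}
\phi_i^{\varepsilon}(u)\,x_j^\pm(v)=g_{ij}(u,v)^{\pm1}\,x_j^\pm(v)\,\phi_i^\varepsilon(u)\qquad(\varepsilon=\pm),\label{R2}\\
\eta\,[x_i^+(u),x_j^-(v)]=\delta_{ij}\,\delta(u/v)\big(\phi_i^+(u)-\phi_i^-(u)\big),\label{R3}\\
(u-q^{\pm c_{ij}}d_{ij}v)\,x_i^\pm(u)x_j^\pm(v)=(q^{\pm c_{ij}}u-d_{ij}v)\,x_j^\pm(v)x_i^\pm(u),\label{R4}
\end{gather}
and, for $i\sim j$,
\begin{multline}\label{R5}
x_i^\pm(u_1)x_i^\pm(u_2)x_j^\pm(v)-[2]\,x_i^\pm(u_1)x_j^\pm(v)x_i^\pm(u_2)\\
+x_j^\pm(v)x_i^\pm(u_1)x_i^\pm(u_2)+(u_1\leftrightarrow u_2)=0.
\end{multline}
Here $\delta(z)=\sum_{r\in\ZZ} z^r$, and $g_{ij}^{\pm1}$ is expanded in the same direction as $\phi_i^\varepsilon(u)$. When $c_{ij}=0$, relation \eqref{R4} is replaced by $[x_i^\pm(u),x_j^\pm(v)]=0$.
\end{defi}

In type $A$ with $d=1$ this is the algebra of \cite{Her,M1,M3}, without the degree operator. For a Laurent polynomial $f=\sum f_rv^r$ put $x_i^\pm[f]=\sum f_rx^\pm_{i,r}$. Relation \eqref{R2} gives
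\begin{equation}\label{hx}
[h_{i,s},x_j^\pm[f]]=\pm\frac{[sc_{ij}]}{s}\,d_{ij}^s\,x_j^\pm[v^sf].
\end{equation}
In particular $\U$ is finitely generated, and the series $\Phi_i^\pm(u)=\prod_{s=0}^{N-1}\phi_i^\pm(q^su)$ are central. The presentation is unchanged if we exchange $x^+$ with $x^-$ and $q$ with $q^{-1}$. We refer to this as \emph{the symmetry}.

\subsection{Finite-dimensional modules}

From now on all modules are finite-dimensional. By \eqref{hx}, the kernel of $f\mapsto x_i^\pm[f]$ on a module is a non-zero ideal. So $x_i^\pm$ is a distribution with finite support in $\CC^*$, and $x_i^\pm[f]$ makes sense for $f$ holomorphic near the support. Put $H_i=[2]^{-1}\operatorname{ad}h_{i,1}$. For $f$ holomorphic near the spectrum of $H_i$ we have $x_i^\pm[f]=f(\pm H_i)(x^\pm_{i,0})$, which depends holomorphically on the module. By \eqref{R3}, the series $\phi_i^\pm$ are the expansions at $\infty$ and $0$ of one rational function $\phi_i$, and
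\begin{equation}\label{R3'}
\eta\,\big[x_i^+[f],x_j^-[f']\big]=\delta_{ij}\sum_{a\in\CC^*}\Res_{u=a}f(u)f'(u)\phi_i(u)\frac{du}{u}.
\end{equation}
It is convenient to allow arbitrary behaviour at $0$ and $\infty$, as for the shifted algebras of \cite{FT}.

\begin{defi}
A rational module is a finite-dimensional space $V$ equipped with commuting, generically invertible rational functions $\phi_i(u)$ and with finitely supported distributions $x_i^\pm$ on $\CC^*$, all with values in $\operatorname{End}V$, which satisfy \eqref{R2}, \eqref{R4}, \eqref{R5} and \eqref{R3'}. We denote by $\Sigma(V)$ the set of poles in $\CC^*$ of all the $\phi_i$ and $\phi_i^{-1}$.
\end{defi}

The $\U$-modules are the rational modules whose $\phi_i$ are regular at $0$ and $\infty$, with $\phi_i(0)\phi_i(\infty)=1$. Relations \eqref{R3'} and \eqref{R2} give the following two facts.
\begin{enumerate}
\item[(F1)] The poles of $\phi_i$ in $\CC^*$ lie in the supports of $x_i^+$ and of $x_i^-$.
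\item[(F2)] If $a$ is in the support of $x_j^\pm$ and $c_{ij}\neq0$, then $\phi_i$ or $\phi_i^{-1}$ has a pole at $q^{\pm c_{ij}}d_{ij}a$.
\end{enumerate}
On a simple module, $\Phi_i$ is a scalar rational function of $\zeta=u^N$. Its degree, zeros and poles always refer to the variable $\zeta$.

Let $f_i$ be holomorphic and non-vanishing near the supports of $x_i^\pm$. Replacing $x_i^\pm[f]$ by $x_i^\pm[ff_i^{\pm1}]$ gives a new module, called a \emph{twist} of $V$. It depends only on finitely many jets of the $f_i$, so we may always take $f_i=e^{p_i}$ with $p_i$ a polynomial. A \emph{sign change} multiplies $\phi_i$ and $x_i^+$ by a common sign, for each $i$.

\subsection{Fusion product}

Two rational modules $V$ and $W$ are \emph{separated} if $\Lambda\Sigma(V)\cap\Lambda\Sigma(W)=\emptyset$. By (F2), the Drinfeld coproduct
\begin{equation}\label{coprod}
\begin{gathered}
x_i^+(u)\mapsto x_i^+(u)\otimes1+\phi_i(u)\otimes x_i^+(u),\\
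x_i^-(u)\mapsto x_i^-(u)\otimes\phi_i(u)+1\otimes x_i^-(u),\qquad
\phi_i(u)\mapsto\phi_i(u)\otimes\phi_i(u)
\end{gathered}
\end{equation}
then defines operators on $V\otimes W$. The next lemma is standard for generic $q$ \cite{FJMM,M3}. We check that it holds in our setting.

\begin{lem}
These operators define a rational module $V*W$. The operation $*$ is associative, and the symmetry reverses the order of the factors.
\end{lem}

\begin{proof}
Relations \eqref{R2}, \eqref{R4} and \eqref{R3'} follow from \eqref{R2} and $g_{ij}(u,v)g_{ji}(v,u)=1$. In \eqref{R5} we must consider the terms whose three currents do not all come from the same factor. By the symmetry we treat $x^+$, and after rescaling $v$ we may assume $d_{ij}=1$. One has
\[
g_{ij}(u_1,v)g_{ij}(u_2,v)-[2]g_{ij}(u_1,v)+1=\frac{-\eta\, v\,(u_1-q^2u_2)}{(qu_1-v)(qu_2-v)},
\]
so \eqref{R5} follows formally from \eqref{R4} if one may divide by polynomials. In a mixed term one variable is separated from the other two, and we move its current to the left with regular coefficients. What remains is a combination of the two products in an instance of \eqref{R4}. By the formal identity, its two coefficients are proportional to the two linear forms in \eqref{R4}. These forms have no common zero on $(\CC^*)^2$, so the factor of proportionality is regular and the combination vanishes. The last two assertions are read off from \eqref{coprod}.
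\end{proof}

\section{Cyclic modules}

In the first part of this section we define rational modules of dimension $N$ and assemble them into $\U$-modules. In the second part we recognize these factors inside a simple module from the Cartan currents alone.

\subsection{Construction}

Fix $i\in I$. For an invertible operator $\alpha$ put $\beta=\alpha^2$, $\pi(u)=u\alpha^{-1}-\alpha$ and
\[
\chi_i(u)=\pi(qu)^{-1}\pi(q^{-1}u)^{-1}=\frac{\beta}{(u-q\beta)(u-q^{-1}\beta)},
\]
\[
\chi_m(u)=\pi(d_{im}u)\ \text{ if } m\sim i,\qquad \chi_m(u)=1\ \text{ if }c_{im}=0.
\]
For $a,c\in\CC^*$, let $E_i(a,c)$ be the $N$-dimensional simple module of the algebra with relations $\alpha T=qT\alpha$, $\alpha^N=a$, $T^N=c$. Set
\[
\phi_m=\chi_m,\qquad x_i^+[f]=Tf(q\beta),\qquad x_i^-[f]=-\frac{f(q\beta)}{\eta^2q\beta}\,T^{-1},
\]
and $x_m^\pm=0$ for $m\neq i$. This is a rational module. Indeed \eqref{R2} follows from $\alpha T=qT\alpha$, and both sides of \eqref{R4} vanish. Relation \eqref{R3'} holds because $\chi_i(u)\,du/u$ has residue $\pm(\eta q^{\pm1}\beta)^{-1}$ at $u=q^{\pm1}\beta$.

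We call $i$ the \emph{colour} and $a^2$ the \emph{root} of $E_i(a,c)$. On this module $\Phi_i$ has a double pole at the root, and each $\Phi_m$ with $m\sim i$ has one simple zero. Twisting changes $c$ arbitrarily and fixes $a$.

\begin{defi}
A cyclic module of charge $k$ is a fusion product of $k\hh$ modules $E_i(a,c)$, of which $k\mm_i$ have colour $i$, whose roots lie in distinct cosets of $\Lambda^N$.
\end{defi}

Since $\sum_{j\sim i}\mm_j=2\mm_i$, the functions $\phi_i$ of a cyclic module are regular at $0$ and $\infty$, and $\phi_i(0)\phi_i(\infty)=\prod_{j\sim i}(-d_{ji})^{k\mm_j}=1$. So it is a $\U$-module, and $\deg\Phi_i=2k\mm_i$.

\subsection{Free roots}

\begin{defi}
Let $V$ be a rational module and $b\in\CC^*$. We say that $b^N$ is a free root of $V$ of colour $i$ if there is an operator $\alpha$ with the following properties:
\begin{enumerate}
\item[(i)] $\alpha$ commutes with the $\phi_m$, and $\alpha^N$ is a scalar $a$ with $a^2=b^N$,
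\item[(ii)] for every $m$, the function $\phi'_m=\phi_m\chi_m^{-1}$ is regular and invertible at every point of $\Lambda b$.
\end{enumerate}
\end{defi}

The operator $\alpha$ is diagonalizable. On a joint generalized eigenspace of the $\phi_m$, its eigenvalue is determined by $a$ and by the zero of $\phi_j$ in $\Lambda b$, for any $j\sim i$. So $\alpha$ is a polynomial in the values of the $\phi_m$. Distinct free roots lie in distinct cosets of $\Lambda^N$.

\begin{lem}\label{shape}
Let $b^N$ be a free root of colour $i$, and let $X$ be a finitely supported distribution which satisfies the same relations \eqref{R2} as $x_m^\pm$. The part of $X$ supported outside $\Lambda b$ commutes with $\alpha$. The part supported in $\Lambda b$ is zero if $m\neq i$. If $m=i$, it has the form $f\mapsto T^+f(q\beta)$ or $f\mapsto f(q\beta)T^-$, according to the sign, where $\alpha T^\pm=q^{\pm1}T^\pm\alpha$.
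\end{lem}

\begin{proof}
We may assume that $X\neq0$ is supported at one point $v_0$, that it maps the eigenspace $\beta=t$ to the eigenspace $\beta=t'$, and that it kills the other eigenspaces. For every $l$,
\begin{equation}\label{conj}
\phi'_l(u)X(v)\phi'_l(u)^{-1}=g_{lm}(u,v)^{\pm1}\,\frac{\chi_l(u)|_{\beta=t}}{\chi_l(u)|_{\beta=t'}}\,X(v).
\end{equation}
Multiply $X$ by a power of $v-v_0$ to obtain a non-zero delta function. We see that the scalar factor in \eqref{conj}, taken at $v=v_0$, has no zero or pole in $\Lambda b$. If $v_0\notin\Lambda b$, then taking $l\sim i$ gives $t=t'$.

If $v_0\in\Lambda b$, the scalar factor is constant for every $l$. For $c_{im}=0$ this fails when $l=m$. For $m\sim i$, the choice $l=m$ gives $t'/t=q^{\mp4}$. The quotient of the $\chi_i$ then has degree two because $N\geq5$, whereas $g_{im}$ has degree one. Hence $m=i$, and $l\sim i$ gives $t=q^{\mp1}v_0$ and $t'=q^{\pm1}v_0$. Finally $(v-v_0)X=0$, since otherwise the right side of \eqref{conj} would have a pole at $u=d_{li}t$.
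\end{proof}

\begin{prop}\label{split}
\begin{enumerate}
\item[(i)] Let $V$ be a simple rational module with a free root of colour $i$. Then $V\simeq V'*E_i(a,c)$ for some $c$, where $V'$ is simple, is separated from $E_i(a,c)$, and has the other free roots of $V$. Also $V\simeq E_i(a,c')*V''$ for some $c'$, where $V''$ is a twist of $V'$.
\item[(ii)] If $V'$ is simple and separated from $E_i(a,c)$, then $V'*E_i(a,c)$ is simple.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\tilde x_m^\pm$ be the part of $x_m^\pm$ supported outside $\Lambda b$, and let $T^\pm$ be given by Lemma \ref{shape} for $X=x_i^\pm$. The residue at $u=q\beta$ in \eqref{R3'} gives
\[
T^-T^+=-\frac{\phi_i'(q\beta)}{\eta^2q\beta}.
\]
So $T^-$ is invertible. Define $T$ by $T^{-1}=-\eta^2q\beta\,T^-$. Then $\alpha T=qT\alpha$ and $T^+=T\phi'_i(q\beta)$. Consider the operators
\begin{equation}\label{reduced}
\phi'_m(u),\qquad \tilde x_m^+(u),\qquad \tilde x_m^-(u)\chi_m(u)^{-1}.
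\end{equation}
They commute with $\alpha$. They also commute with $T$. For the second family this follows from \eqref{R3'}. For the other two it follows from \eqref{R2} and \eqref{R4}, because $\phi_m$, $\tilde x_m^-$ and $\chi_m$ all have the same exchange relation with $f(q\beta)T^-$. Hence $T^N$ commutes with all the currents, and it is a scalar $c$ by Schur's lemma.

The operators $\alpha$ and $T$ generate a matrix algebra of size $N$. So $V=V'\otimes\CC^N$, and \eqref{reduced} acts on $V'$. Restricting the relations of $V$ to supports outside $\Lambda b$ shows that $V'$ is a rational module, and the formulas above are exactly \eqref{coprod}. A submodule of $V'$ gives a submodule of $V$, so $V'$ is simple. The operators attached to the other free roots commute with $\alpha$ and $T$ by Lemma \ref{shape}, so they act on $V'$.

By the symmetry, $V\simeq E_i(a,c')*V''$, where $V''$ is an eigenspace of $\alpha$ with the operators $\phi'_m$, $\tilde x^+_m\chi_m^{-1}$ and $\tilde x^-_m$. This is a twist of $V'$.

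(ii) The algebra generated by the currents contains $\alpha$ and $T^-$, hence also $T$ and the operators \eqref{reduced}. It is therefore the full endomorphism algebra.
\end{proof}

\section{The quantum coadjoint action}

In this section we fix $i\in I$ and a neighbour $j$ of $i$. In the first part we define a derivation in rank one. In the second part we extend it to $\U$ and integrate it. In the third part we compute its effect on the averages.

We write $x_r=x^+_{i,r}$, $y_r=x^-_{i,r}$, $x=x_0$, $y=y_0$ and $\phi=\phi_i$, and we put
\[
A(u)=\phi_j(d_{ji}u),\qquad Z(u)=\phi(u)A(qu)A(q^{-1}u),\qquad \gamma(u,v)=\frac{u-qv}{qu-v}.
\]
Identities written without the superscripts $\pm$ hold for both expansions. By \eqref{R2},
\[
A(u)\,x[f]\,A(u)^{-1}=x[f\gamma(u,\cdot)],\qquad A(u)^{-1}y[f]\,A(u)=y[f\gamma(u,\cdot)].
\]
The series
\begin{equation}\label{fixed}
Z(u),\qquad \phi_m(d_{mi}u)A(u)^{-1}\ \ (m\sim i),\qquad \phi_m(u)\ \ (c_{im}=0)
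\end{equation}
commute with all $x_r$ and $y_r$. Together with $A$, they determine all the $\phi_m$.

\subsection{Rank one}

Let $\mathcal O$ be the local ring of the affine line at our root of unity. Let $\R$ be the $\mathcal O$-algebra generated by the $x_r$, the $y_r$ and all the $K_m^{\pm1}$, $h_{m,s}$, subject to the relations of $\U$ which involve only these generators. Inside $\R$ the letter $q$ denotes the coordinate on the line. The element $[N]$ is a uniformizer of $\mathcal O$, and $q^N\equiv1+\frac\eta2[N]$ modulo $[N]^2$. We put $\bar\R=\R/[N]\R$. This algebra maps to $\U$.

\begin{lem}\label{pbw}
The products $y_{r_1}\cdots y_{r_a}\,M\,x_{s_1}\cdots x_{s_b}$, with weakly decreasing indices and with $M$ a monomial in the $K_m^{\pm1}$ and $h_{m,s}$, form an $\mathcal O$-basis of $\R$.
\end{lem}

\begin{proof}
They span, because the straightening rules given by \eqref{R2}--\eqref{R4} have coefficients in $\mathcal O$. Over $\CC(q)$, the algebra $\R$ is obtained from the quantum loop algebra of $sl_2$ by adjoining commuting automorphisms and derivations. Linear independence thus follows from the PBW theorem for the Drinfeld generators of that algebra (see \cite{Tsy}).
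\end{proof}

\begin{lem}\label{vieta}
Let $\mathsf x=x[f]$, where the coefficients of $f$ may be power series in $u^{\mp1}$. Then, in $\R$,
\begin{gather}
\mathsf x^2A(u)-[2]\,\mathsf xA(u)\mathsf x+A(u)\mathsf x^2=0,\label{serreA}\\
\sum_{m=0}^{r-1}\mathsf x^m\phi(u)\,\mathsf x^{r-1-m}=[r]\,Z(u)A(q^{-1}u)^{-1}\,\mathsf x^{r-1}A(qu)^{-1}.\label{sum}
\end{gather}
\end{lem}

\begin{proof}
Put
\begin{align*}
a&=A(q^{-1}u)\,\mathsf x\,A(q^{-1}u)^{-1}=x\Big[f\,\frac{q^{-1}u-qv}{u-v}\Big],\\
b&=A(qu)^{-1}\mathsf x\,A(qu)=x\Big[f\,\frac{qu-q^{-1}v}{u-v}\Big].
\end{align*}
Then $a+b=[2]\mathsf x$. The element $ba-\mathsf x^2$ is the pairing of $x_i^+(v_1)x_i^+(v_2)$ with
\[
(1-q^{-2})\,u\,\frac{f(v_1)f(v_2)}{(u-v_1)(u-v_2)}\,(v_1-q^2v_2).
\]
It vanishes, because $(v_1-q^2v_2)x_i^+(v_1)x_i^+(v_2)$ is antisymmetric by \eqref{R4}. Hence $\mathsf x^2-[2]\mathsf xa+a^2=0$, which is \eqref{serreA}. The sums $S_r=\sum_m a^mb^{r-1-m}$ satisfy $S_{r+1}=(a+b)S_r-baS_{r-1}$. So $S_r=[r]\mathsf x^{r-1}$, which is \eqref{sum}.
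\end{proof}

Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $x$. We say that an element $z$ has \emph{type} $S$, for a finite set $S\subset\ZZ$, if $\prod_{s\in S}(\mathsf R-q^s\mathsf L)\,z=0$. The following types hold in $\R$, or in $\U$ for the generators which are not in $\R$:
\begin{itemize}
\item[-] $\{-1,1\}$ for the coefficients of $\phi_m$ and $x_m^+$ with $m\sim i$, by \eqref{serreA} and \eqref{R5};
\item[-] $\{\pm c_{mi}\}$ for $K_m^{\pm1}$, and $\{-2,0,2\}$ for $y$;
\item[-] $\{0\}$ for $x$, for the coefficients of \eqref{fixed}, and for the remaining $x^\pm_{m,r}$ with $m\neq i$.
\end{itemize}
Call $S$ \emph{admissible} if the roots of unity $q^s$, $s\in S$, are distinct. Five consecutive integers of the same parity form an admissible set. For admissible $S$, let $\Theta_S$ be a homogeneous polynomial of degree $N$ in $\mathsf L,\mathsf R$ which takes the value $-s\eta/2$ at $(1,q^s)$ for every $s\in S$. Its action on elements of type $S$ does not depend on the choice.

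The quotient $(1-q^{sN})/[N]$ lies in $\mathcal O$ and specializes to $-s\eta/2$. By Lagrange interpolation over $\mathcal O$, an element $z\in\R$ of admissible type $S$ therefore satisfies
\[
[x^N,z]=(\mathsf L^N-\mathsf R^N)z\equiv[N]\,\Theta_S(z)\quad\text{modulo }[N]^2.
\]
The elements of $\R$ listed above generate $\R$, by \eqref{hx} and \eqref{R3}. Since $\R$ is torsion-free,
\[
D(z)=[N]^{-1}[x^N,z]
\]
defines a derivation of $\bar\R$, which is equal to $\Theta_S$ on these generators. It kills $x$ and the series \eqref{fixed}. By \eqref{R3} and \eqref{sum}, the elements $D(y_r)$ lie in the subalgebra generated by the $x_s$ and the Cartan generators, and on a module
\begin{equation}\label{Dy}
\begin{gathered}
\eta\,D(y[f])=\sum_{a\in\CC^*}\Res_{u=a}f(u)P(u)\frac{du}u,\\
P(u)=Z(u)A(q^{-1}u)^{-1}x^{N-1}A(qu)^{-1}.
\end{gathered}
\end{equation}

\subsection{Extension to $\U$}

\begin{lem}\label{leibniz}
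Let $z_1,\dots,z_p\in\U$ have types $S_1,\dots,S_p$, and let $S\supset S_1+\dots+S_p$ be admissible. Then $z_1\cdots z_p$ has type $S$, and
\[
\Theta_S(z_1\cdots z_p)=\sum_{m=1}^p z_1\cdots\Theta_{S_m}(z_m)\cdots z_p.
\]
\end{lem}

\begin{proof}
Map $\CC[t_0,\dots,t_p]$ to $\U$ by sending $t_0^{e_0}\cdots t_p^{e_p}$ to $x^{e_0}z_1x^{e_1}\cdots z_px^{e_p}$. This map kills the ideal generated by the polynomials $\prod_{s\in S_m}(t_m-q^st_{m-1})$. The quotient by this ideal is free over $\CC[t_0]$ and becomes reduced after inverting $t_0$, so it is reduced. It is therefore enough to check both assertions on the lines $t_m=q^{s_1+\dots+s_m}t_0$, where $s_m\in S_m$. The first assertion is clear there. In the second, both sides are equal to $-\frac\eta2(s_1+\dots+s_p)t_0^N$.
\end{proof}

\begin{thm}\label{derivation}
There is a derivation $D_i^+$ of $\U$ which is compatible with $D$ on $\bar\R$, and which is given by $\Theta_S$ on each $x^\pm_{m,r}$ with $m\neq i$, where $S$ is its type.
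\end{thm}

\begin{proof}
Send each generator $z$ to $z+\epsilon D_i^+(z)\in\U[\epsilon]/(\epsilon^2)$. We must check that the images satisfy the relations. The relations of $\bar\R$ hold, because $D$ is a derivation.

Call a relation \emph{short} if, using only the relations of $\bar\R$, it can be written as a linear combination of products of elements from the list of types, in such a way that the sums of the types all lie in one admissible set $S$. By Lemma \ref{leibniz}, the image of a short relation $\varrho$ is $\varrho+\epsilon\Theta_S(\varrho)=0$. The following relations are short, since in each of them the types add up to at most five consecutive integers of the same parity:
\begin{itemize}
\item[(a)] all relations which do not involve the vertex $i$;
\item[(b)] the exchange relations between $Z$ and $x^\pm_m$ for $m\neq i$;
\item[(c)] the relations \eqref{R3}, \eqref{R4}, \eqref{R5} between $x_i^\pm$ and $x_m^\pm$ or $x_m^\mp$, for $m\neq i$, paired with a Laurent polynomial which is constant in the variables of the vertex $i$.
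\end{itemize}
In (c), relation \eqref{R4} contains $x_1$ or $y_1$, which we write as a multiple of the commutator of $K_j^{-1}\phi^+_{j,1}$ with $x$ or $y$. Here $\phi^+_{j,1}$ is the coefficient of $u^{-1}$ in $\phi_j^+$. The largest set which occurs is $\{0,\pm2,\pm4\}$, for the Serre relation containing $y^2x^-_{m,r}$.

By (a) and (b), the images satisfy all the relations \eqref{R2}, and hence \eqref{hx}. Now take one of the relations in (c), and consider the symmetric Laurent polynomials $Q$ in its one or two variables of the vertex $i$. Let $J$ be the space of those $Q$ for which the images satisfy the relation paired with $QQ'$, for every Laurent polynomial $Q'$ in the other variables. By (c), $1\in J$. Apply $\operatorname{ad}h_{i,s}$ with $s=\pm1,\pm2$. Since $[2s]\neq0$, we find that $J$ is stable under multiplication by the power sums of degrees $\pm1,\pm2$. These generate the symmetric Laurent polynomials in at most two variables. As \eqref{R5} is symmetric in $u_1,u_2$, all the relations hold.
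\end{proof}

By the symmetry there is also a derivation $D_i^-$, attached to $y$. The algebra $\U$ is generated by finitely many elements from the list of types. On each of them $\exp(tD_i^+)=\exp(t\Theta_S)$, because $D_i^+(x)=0$. This series converges in every module. So $\exp(tD_i^\pm)$ is a one-parameter group of biholomorphisms of the affine variety of $\U$-module structures on $\CC^r$. It commutes with changes of basis and preserves invariant subspaces. It therefore preserves the open subset $\mathcal S_r$ of simple modules.

\begin{defi}
Let $\G$ be the group generated by the $\exp(tD_i^\pm)$, the twists by functions $e^{p_i}$, and the sign changes. Two modules are conjugate if one is isomorphic to the image of the other by an element of $\G$.
\end{defi}

\begin{rem}\label{evol}
Along the flow of $D_i^\pm$ the functions \eqref{fixed} do not change. The function $A$ becomes a function $A_t$, obtained from $A$ by left and right multiplications by powers of $x$ (respectively $y$) with coefficients entire in $t$. In particular the poles of $A_t$ are among those of $A$.
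\end{rem}

\subsection{The Toda equation}

We use the expansions at $u=\infty$. Put $\kappa=N\eta^{1-N}/2$ and
\[
\tau(u)=\prod_{s=0}^{N-1}A(q^su),\qquad w(u)=\eta\,y\Big[\frac v{u-v}\Big],\qquad F=w^N,\qquad \omega=\kappa\eta^Ny^N.
\]
Derivations preserve the centre, so $G=\tau^{-1}D_i^-\tau$ is a central series in $u^{-N}$.

\begin{prop}\label{toda}
The following identities hold in $\bar\R$, and hence in $\U$:
\begin{enumerate}
\item[(i)] $G=-2\kappa F-\omega$,
\item[(ii)] $(D_i^-)^2\tau=\omega^2\tau$,
\item[(iii)] $D_i^+G=-2\kappa\,[N-1]!\;\Phi_i(u)+z$, where $z$ does not depend on $u$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w'=w+\eta y$ and $F'=w'^N$. Relation \eqref{R4} gives $ww'=q^{-2}w'w$ in $\R$. So in $\bar\R$ we have $(\lambda w+\lambda'w')^N=\lambda^NF+\lambda'^NF'$ for all scalars $\lambda,\lambda'$. In particular $\eta^Ny^N=F'-F$.

(i) Lift $\tau$ to $\tilde\tau=\prod_{m=0}^{N-1}A(q^{2m}u)\in\R[[u^{-1}]]$. The product of the $\gamma(q^{2m}u,v)$ telescopes, and we obtain
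\[
\tilde\tau^{-1}y\,\tilde\tau=q^{-N}y-[N]\,w(q^{2N-1}u)\equiv y-\tfrac12[N]\,(w+w')(q^{-1}u)
\]
modulo $[N]^2$. Take $N$-th powers, and use that $G$ is invariant under $u\mapsto qu$. This gives
\[
G=-\frac{d}{dt}\Big|_{t=0}\Big(y+\frac t2(w+w')\Big)^N=-\kappa(F+F').
\]
This is (i). It also shows that $F$ and $F'$ are central.

(ii) The bracket $\{z,z'\}=[N]^{-1}[z,z']$ is well defined on the centre of $\bar\R$, and there $D_i^-=\eta^{-N}\{F'-F,\cdot\}$. From $FF'=q^{-2N^2}F'F$ we get $\{F',F\}=N\eta FF'$. So $D_i^-F=D_i^-F'=2\kappa FF'$, and
\[
\tau^{-1}(D_i^-)^2\tau=G^2+D_i^-G=\kappa^2(F'-F)^2=\omega^2.
\]

(iii) By (i), it is enough to prove that $D_i^+F=[N-1]!\,(\Phi_i-K_i^N)$. The left side is central. It has degree less than $N$ in the $y_r$, because $D(y_r)$ involves no $y_s$. So it is a sum $\sum_{m<N}\Delta_m$, where $\Delta_m$ is a combination of the basis vectors of Lemma \ref{pbw} with $a=b=m$. Each $\Delta_m$ is killed by $H_i$.

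We claim that $\Delta_m=0$ for $0<m<N$. Consider the component of $\Delta_m$ for which $s_1+\dots+s_m$ is largest. It is killed by the derivation which sends $x_s$ to $x_{s+1}$ and kills the other generators of the basis. As $x_sx_{s+1}=q^{-2}x_{s+1}x_s$, this derivation sends $x_{s_1}\cdots x_{s_m}$ to
\[
(1+q^{-2}+\dots+q^{-2(e-1)})\,x_{s_1+1}x_{s_2}\cdots x_{s_m}
\]
plus lexicographically smaller monomials, where $e$ is the multiplicity of $s_1$. The coefficient is non-zero because $e<N$. The derivation is thus injective on these monomials, and the claim follows.

It remains to compute $\Delta_0$, which we may do modulo the left ideal generated by the $x_s$. We have $[x,w(u)]=\phi(u)-K_i$ and $A(qu)^{-1}w(u)A(qu)=q\,w(q^2u)$. The image of \eqref{sum} by the symmetry then gives, in $\R$,
\[
[x,w(u)^r]=[r]\big(q^{r-1}w(q^2u)^{r-1}\phi(u)-q^{1-r}w(u)^{r-1}K_i\big).
\]
Let $\mathsf T$ be the operator $f(u)\mapsto\phi(u)f(q^2u)$. By induction,
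\[
x^rw(u)^r\equiv[r]!\,\prod_{m=0}^{r-1}(q^m\mathsf T-q^{-m}K_i)\cdot1
\]
modulo the left ideal. For $r=N$ the product specializes to $(\mathsf T^N-K_i^N)\cdot1=\Phi_i-K_i^N$.
\end{proof}

\section{Structure of the simple modules}

In this section we prove Theorem A. In the first part we use the flows to turn the poles of the $\Phi_i$ into free roots. In the second part we show that the cyclic modules of a given charge are conjugate. In the third part we compare the flows on $W$ and on $W*C$, and in the last part we conclude.

\subsection{Moving the poles}

Let $V$ be a simple $\U$-module, and keep the notation of Section 4. On $V$, the element $\omega$ is a scalar and $G$ is a rational function of $\zeta$. We have $D_i^-\omega=0$. So by Proposition \ref{toda}(ii), $\tau$ acts on $V_t=\exp(tD_i^-)V$ by $\tau\vartheta_t$, where
\[
\vartheta_t=\cosh(\omega t)+\frac{\sinh(\omega t)}{\omega}\,G.
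\]
For $\omega=0$ this means $1+tG$.

\begin{lem}\label{move}
Suppose that the zeros of $\vartheta_t$ in $\CC^*$ are simple, lie in distinct cosets of $\Lambda^N$, and avoid $(\Lambda\Sigma(V))^N$. Then they are free roots of $V_t$ of colour $i$, and the free roots of $V$ of the other colours are free roots of $V_t$. For all but countably many $t$ the hypothesis holds and there are $\deg G$ such zeros.
\end{lem}

\begin{proof}
Let $b^N$ be a zero of $\vartheta_t$. By Remark \ref{evol}, on $\Lambda b$ the function $A_t$ is regular and the functions \eqref{fixed} are regular and invertible. The scalar $\prod_sA_t(q^su)=\tau\vartheta_t$ has simple zeros at the points $q^sb$ and no other zero in $\Lambda b$. Hence, on each joint generalized eigenspace of the Cartan currents of $V_t$, exactly one $A_t(q^sb)$ is not invertible. The product formula shows that $A_t(u)/(u-q^sb)$ is regular and invertible on $\Lambda b$ there. Fix a square root $a$ of $b^N$, and let $\alpha$ act on this eigenspace by the square root of $q^sb$ whose $N$-th power is $a$. Then $b^N$ is a free root of colour $i$.

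Now let $b^N$ be a free root of $V$ of another colour, with operator $\alpha$. By Lemma \ref{shape}, $\alpha$ commutes with $y$. Write $A=A'\chi$, where $\chi$ is the corresponding function of $\alpha$. Then $A_t=A'_t\chi$, where $A'_t$ commutes with $\alpha$ and is regular on $\Lambda b$. It is invertible there, because
\[
\prod_sA'_t(q^su)=\vartheta_t\prod_sA'(q^su).
\]
The functions \eqref{fixed} are unchanged, so the root is still free.

For the last assertion we may assume that $G$ is not constant. The zeros of $\vartheta_t$ form a fibre of $G$, and each fibre occurs for at most countably many $t$. Only countably many fibres are ramified, or meet $\{0,\infty\}\cup(\Lambda\Sigma(V))^N$. Finally, each $\lambda\neq1$ in $\Lambda^N$ has infinite order, so the equation $G(\lambda\zeta)=G(\zeta)$ has finitely many solutions.
\end{proof}

We say that $V$ is \emph{saturated} if, for every $i$, each pole of $\Phi_i$ is a free root of colour $i$.

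\begin{prop}\label{saturate}
\begin{enumerate}
\item[(i)] Every simple $\U$-module is a limit in $\mathcal S_r$ of saturated conjugates.
\item[(ii)] A saturated module is isomorphic to $W*C$, where $C$ is cyclic and $W$ is a simple $\U$-module on which all the $\Phi_i$ are constant.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\Phi_i$ has $p$ distinct poles on $V$, and that $V$ has fewer than $p$ free roots of colour $i$. Let $G_s$ be the function by which $G$ acts on $\exp(sD_i^+)V$. Draw disjoint small circles around the $p$ poles, avoiding the $N$-th powers of the spectrum of $H_i$. By Proposition \ref{toda}(i), $G_s$ is holomorphic in $(s,\zeta)$ near these circles and near $s=0$.

By Proposition \ref{toda}(iii), the derivative of $G_s$ at $s=0$ is a non-zero multiple of $\Phi_i$ plus a constant. So, for each circle, one of the integrals $\oint\zeta^eG_s\,d\zeta$ with $e\geq0$ has non-zero derivative at $s=0$. For small $s\neq0$ the function $G_s$ then has a pole inside each circle, and $\deg G_s\geq p$.

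Now apply Lemma \ref{move} and its image by the symmetry. For small $s$, and then small $t$, outside countable sets, the module $\exp(tD_i^-)\exp(sD_i^+)V$ has at least $p$ free roots of colour $i$ and keeps those of the other colours. The total number of free roots has increased. By Proposition \ref{split} it is at most $\log_N\dim V$, so finitely many arbitrarily small steps lead to a saturated module.

(ii) Let $v_i$ be the number of free roots of colour $i$. By Proposition \ref{split}, $V\simeq W*C$, where $C$ is a fusion product of modules $E_i(a,c)$, with $v_i$ of colour $i$, and $W$ is a simple rational module. On $W$, the function $\Phi_i$ has no pole in $\CC^*$. Let $w_i\geq0$ be its number of zeros in $\CC^*$. On $V$, the function $\Phi_i$ is regular and non-zero at $0$ and $\infty$, so counting zeros and poles gives
\[
w_i=2v_i-\sum_{j\sim i}v_j=\sum_jc_{ij}v_j.
\]
Hence $\sum_i\mm_iw_i=0$. It follows that all the $w_i$ vanish and that $v_i=k\mm_i$ for some $k$. So $C$ is cyclic, $W$ is a $\U$-module, and the $\Phi_i$ are constant on $W$.
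\end{proof}

\subsection{Conjugacy of the cyclic modules}

\begin{prop}\label{transitive}
The cyclic modules of charge $k$ are conjugate to each other. The isomorphism class of a cyclic module determines its $2k\hh$ parameters up to finitely many choices.
\end{prop}

\begin{proof}
Let $C$ be cyclic, and let $\zeta_1,\dots,\zeta_p$ be its roots of colour $i$, with operators $\alpha_r$ and $T_r^-$. Write $w=\sum_rw_r$, where $w_r=\eta\,q\beta_r(u-q\beta_r)^{-1}T_r^-$. Conjugation by $\alpha_r$ multiplies $w_r$ by $q^{-1}$ and fixes the other summands. Since $F$ is a scalar, we get $F=\sum_rw_r^N$, and in the same way $y^N=\sum_r(T^-_r)^N$. Therefore
\[
G=-\kappa\sum_re_r\,\frac{\zeta+\zeta_r}{\zeta-\zeta_r},\qquad \omega=\kappa\sum_re_r,\qquad e_r=(\eta T_r^-)^N\in\CC^*.
\]
The number $e_r$ is the inverse of the parameter $c$ of the corresponding factor, multiplied by a non-zero function of the parameters $a$. This proves the second assertion. It also shows that twists give arbitrary non-zero values to the $e_r$.

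Choose $\zeta'_1,\dots,\zeta'_p$ in distinct cosets of $\Lambda^N$, outside $(\Lambda\Sigma(C))^N$. Write
\[
Q(\zeta)=\prod_r\frac{\zeta-\zeta'_r}{\zeta-\zeta_r}=\mu+\sum_re_r\,\frac{\zeta+\zeta_r}{\zeta-\zeta_r},
\]
and twist $C$ so that the $e_r$ take these values. The point $(\cosh\omega t:\omega^{-1}\sinh\omega t)$ takes every value in $\mathbb P^1$ except $(\pm\omega:1)$. The numbers $\kappa\mu+\omega=\kappa Q(\infty)$ and $\kappa\mu-\omega=\kappa Q(0)$ are non-zero. So there is $t$ for which $\vartheta_t$ is proportional to $Q$.

By Lemma \ref{move}, $\exp(tD_i^-)C$ has the free roots $\zeta'_r$ of colour $i$, and keeps the roots of the other colours. By Proposition \ref{split} it is the fusion product of a one-dimensional $\U$-module and a cyclic module. In other words it is a sign change of a cyclic module.

Repeating this for each colour, we can move the roots of two cyclic modules to the same position. By Proposition \ref{split} we can then write both modules with the same parameters $a$ in the same order, up to a sign change. A twist matches the parameters $c$.
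\end{proof}

\subsection{Flows on a fusion product}

\begin{lem}\label{compat}
Let $\mathcal X\subset\mathcal S_r$ be a closed analytic subset, stable under $\G$ and under changes of basis. Let $W$ be a simple $\U$-module, separated from a cyclic module $C$, such that $W*C\in\mathcal X$. Put $W_t=\exp(tD_i^+)W$. Then $W_t$ is separated from $C$ for all but countably many $t$, and $W_t*C\in\mathcal X$ for all sufficiently small such $t$.
\end{lem}

\begin{proof}
At each point of $\Lambda\Sigma(C)$, the determinant of $A_t$ is an entire function of $t$ which is non-zero at $t=0$. With Remark \ref{evol} this gives the first assertion. With \eqref{R2}, it also shows that $t\mapsto W_t*C$ extends to a holomorphic curve near $t=0$. Let $\xi'$ be its velocity. We will show that it is an integral curve of a vector field tangent to $\mathcal X$.

Let $B$ be a union of closed discs, stable under $u\mapsto qu$, centred at the points of the support of $x_i^\pm$ on $C$. We take the discs small enough for the following conditions to hold:
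\begin{itemize}
\item[-] the functions $\phi^{\pm1}$ and $A^{\pm1}$ of $W$ are regular on $B$,
\item[-] the functions $\phi^{\pm1}$ of $C$ are regular on $B$ away from the centres,
\item[-] $\partial B$ avoids the spectrum of $H_i$ on $W*C$.
\end{itemize}
These conditions persist for $W_t$ when $t$ is small.

Let $f_\lambda$ be equal to $\lambda\in\CC^*$ on $B$ and to $1$ elsewhere. On the open subset of $\mathcal S_r$ where $\partial B$ avoids the spectrum of $H_i$, the twist $\sigma_\lambda$ by $f_\lambda$ at the vertex $i$ is a biholomorphism. It preserves $\mathcal X$ and is a Laurent polynomial in $\lambda$. Let $\xi_\lambda$ be the vector field of the local flow $\sigma_\lambda^{-1}\exp(tD_i^+)\sigma_\lambda$. It is a Laurent polynomial in $\lambda$ and it preserves the ideal of $\mathcal X$. The same is therefore true of each of its coefficients. So it is enough to prove that its constant term is $\xi'$ at $W_t*C$, for small $t$ such that $W_t$ is separated from $C$. To lighten the notation we take $t=0$.

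We regard tangent vectors as first order deformations of the module. Write $x=x'+x''$, where $x''=x[1_B]$. On $W*C$, the operator $x'$ is $x\otimes1$. On $A$ and on the $x^\pm_m$ with $m\neq i$, the vector $\xi_\lambda$ is given by $\Theta_S$ with $x$ replaced by $x'+\lambda x''$. It vanishes on the functions \eqref{fixed}. By \eqref{Dy},
\[
\eta\,\xi_\lambda(y[f])=\sum_a\Res_{u=a}f f_\lambda P_\lambda\,\frac{du}u,
\]
where $P_\lambda$ is $P$ with $x$ replaced by $x'+\lambda x''$. All these expressions are polynomials in $\lambda$. At $\lambda=0$ only $x\otimes1$ occurs in them. Moreover $P_0=P\otimes\phi$, and the poles of its first factor are outside $B$ while those of its second factor are inside. Comparing with \eqref{coprod}, we see that $\xi_\lambda-\xi'$ is divisible by $\lambda$ on all the currents except possibly $x_i^+$. We also have
\begin{equation}\label{xconst}
\xi_\lambda(x')+\lambda\,\xi_\lambda(x'')=0,\qquad \xi'(x')=0.
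\end{equation}

Suppose that the lowest non-zero coefficient $\Delta$ of $\xi_\lambda-\xi'$ has degree at most $0$. Then $\Delta$ is a first order deformation which vanishes on all the currents except $x_i^+$, and $\Delta(x')=0$ by \eqref{xconst}. So the distribution $X=\Delta(x_i^+)$ satisfies \eqref{R2} and commutes with $x_i^-$. By \eqref{hx} it is supported in $B$, and by the argument for (F2) it is supported at the centres.

By Lemma \ref{shape}, the part of $X$ attached to a root has the form $f\mapsto\tilde Tf(q\beta)$. It commutes with $f'(q\beta)T^-$ for all $f$ and $f'$, and this forces $T^-\tilde T=0$. As $T^-$ is invertible, $X=0$. Thus $\Delta=0$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}

Let $V$ be a simple module of dimension $r$. By Proposition \ref{saturate}, $V$ has saturated conjugates, and each of them has the form $W*C$. Choose one, say $W_0*C_0$, for which the charge $k$ of the cyclic factor is largest. On every saturated conjugate we have
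\begin{equation}\label{bound}
\deg\Phi_i\leq2k\mm_i\qquad(i\in I),
\end{equation}
with equality on $W_0*C_0$. Condition \eqref{bound} is Zariski closed in $\mathcal S_r$, since it bounds the rank of the Hankel matrix of the expansion of $\Phi_i$ at infinity. By Proposition \ref{saturate}(i), it holds on all the conjugates of $V$. This proves the first assertion.

We now show that $W_0$ is restricted. Let $\mathcal X\subset\mathcal S_r$ be the set of modules all of whose conjugates satisfy \eqref{bound}. It is a closed analytic subset, stable under $\G$ and under changes of basis. Let $\mathcal K$ be the class of simple modules $W$ such that $W*C\in\mathcal X$ for some cyclic module $C$ of charge $k$ separated from $W$. It contains $W_0$. The degrees of the $\Phi_i$ add up in a fusion product, so the $\Phi_i$ are constant on every $W\in\mathcal K$. It therefore suffices to prove that $\mathcal K$ is stable under $\G$.

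This is clear for twists and sign changes. Let $W\in\mathcal K$ and $W_t=\exp(tD_i^+)W$. By Lemma \ref{compat}, the $\Phi_m$ are constant on $W_t$ for all small $t$ outside a countable set. By analyticity this holds for all $t$. Then $A_t^{-1}$ is a constant multiple of $\prod_{s\neq0}A_t(q^su)$, and Remark \ref{evol} gives $\Sigma(W_t)\subset\Lambda\Sigma(W)$. So $W_t*C$ is defined and simple for all $t\in\CC$. This holomorphic curve lies in $\mathcal X$ for small $t$, hence for all $t$. Thus $W_t\in\mathcal K$.

By Proposition \ref{split}(i) and the stability under twists, $\mathcal K$ does not change if we replace $W*C$ by $C*W$ in its definition. So the symmetry gives the stability under $\exp(tD_i^-)$. Hence $W_0$ is restricted.

The converse assertions are Propositions \ref{split}(ii) and \ref{transitive}. \qed

\begin{cor}
A simple module whose dimension is not divisible by $N^{\hh}$ is restricted. On a restricted module, $x_i^\pm[f]^N=0$ for all $i$ and $f$, and each eigenvalue of $\phi_i(u)$ is, up to a sign, a Laurent monomial in the functions $(qu-q^{-1}a)/(u-a)$, $a\in\CC^*$.
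\end{cor}

\begin{proof}
The first assertion follows from Theorem A. On a restricted module $G$ is constant, by Lemma \ref{move}. So $F$ is constant. As $F(\infty)=0$ and $F(0)=-\eta^Ny^N$, we get $y^N=0$. Applying this to the twists gives $y[f]^N=0$ for a dense set of $f$, hence for all $f$. The symmetry gives the same for $x$.

Since $\Phi_i$ is constant, the divisor of an eigenvalue of $\phi_i$ has degree zero on each orbit of $u\mapsto q^2u$. So the eigenvalue is a constant multiple of such a monomial. The constant is $\pm1$, because $\phi_i(0)\phi_i(\infty)=1$.
\end{proof}

\begin{rem}
For $d=1$ there are non-trivial restricted modules. In type $A_n^{(1)}$, the formulas for the vector representation \cite{FJMM,M1,M3} become periodic at a root of unity. They define modules of dimension $\operatorname{lcm}(N,n+1)<N^{n+1}$, whose composition factors are restricted by the corollary.
\end{rem}

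\section{Application to the two-parameter algebra}

In this section $\U=\U_{q,d}(sl_{n+1}^{tor})$ and $d$ is not a root of unity. Here $\hh=n+1$. The spectral parameters now unfold the cyclic Dynkin diagram into the diagram of type $A_\infty$, and this leaves no room for non-trivial restricted modules.

\begin{lem}\label{trivial}
A simple module on which all the $\Phi_i$ are constant has dimension one.
\end{lem}

\begin{proof}
Let $\Sigma_i$ be the set of $N$-th powers of the points in the supports of $x_i^+$ and $x_i^-$. Let $a^N\in\Sigma_i$ and $j=i+1$. By (F2), $\phi_j$ or $\phi_j^{-1}$ has a pole in $d_{ji}aq^{\ZZ}$. Since $\Phi_j$ is constant, $\phi_j^{-1}$ is a multiple of a product of shifts of $\phi_j$. So $\phi_j$ itself has a pole in this set, and (F1) gives
\[
d^{-N}\Sigma_i\subset\Sigma_{i+1}.
\]
Going around the diagram, we obtain $d^{-N(n+1)}\Sigma_i\subset\Sigma_i$. The set $\Sigma_i$ is finite and $d$ has infinite order, so $\Sigma_i$ is empty. Thus all the $x_i^\pm$ vanish, and $\U$ acts through a commutative algebra.
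\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{saturate}(ii) and Lemma \ref{trivial}, a saturated module is a sign change of a cyclic module. By Propositions \ref{saturate}(i) and \ref{transitive}, every simple module is therefore conjugate to some $C_k$. The integer $k$ is determined by the dimension $r=N^{k(n+1)}$.

It follows that $\G$ and $GL_r$ together act transitively, by biholomorphisms, on the reduced variety $\mathcal S_r$. So this variety is smooth and of pure dimension. It is a principal $PGL_r$-bundle over the variety of isomorphism classes, which is thus smooth and of pure dimension as well.

By Proposition \ref{saturate}(i), the sign changes of the cyclic modules are dense in the variety of isomorphism classes. Their matrices are rational functions of the $2k(n+1)$ parameters $a^{1/N}$ and $c$. By Proposition \ref{transitive}, the isomorphism class determines these parameters up to finitely many choices. The dimension is therefore $2k(n+1)$.
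\end{proof}

\end{document}
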